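\documentclass{llncs}

\usepackage{amssymb,amsmath}

\newcommand{\tj}{\textsc{Token Jumping}}
\newcommand{\TAR}{\mathit{TAR}}

\title{Token Jumping in subgraph-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}

\maketitle

\begin{abstract}
The Token Jumping problem asks whether one independent set of size $k$ can be turned into another by relocating one vertex at a time. Bousquet, Mary and Parreau showed that it is FPT parameterized by $k$ on $K_{\ell,\ell}$-free graphs.

We determine its parameterized complexity on every class closed under subgraphs. It is FPT if the class omits a biclique. It is XL-complete if the class contains arbitrarily large bicliques with two disjoint odd handles of a fixed length. It is W[1]-complete in all the remaining cases, with the usual computability proviso. The main step is a structural theorem: bicliques with two handles are the only obstruction to bounding the length of shortest transformations by a function of $k$. We also show that the problem is XL-complete on graphs of VC-dimension $2$, which answers a question of Bousquet, Mary and Parreau.
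\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether two solutions of an instance are linked by a sequence of small modifications that preserve feasibility. Independent sets are among the most studied solutions in this setting; see~\cite{survey} for a survey of the parameterized results.

A \emph{$k$-independent set} is a set of $k$ pairwise non-adjacent vertices, which we picture as carrying tokens. A \emph{jump} moves one token to any other vertex. The graph $TJ_k(G)$ has the $k$-independent sets of $G$ as nodes, and two nodes are adjacent if they differ by a jump. We study the following problem, always with parameter $k$.
\begin{quote}
\tj{} \\
\textbf{Input:} A graph $G$ and two $k$-independent sets $I$, $J$ of $G$. \\
\textbf{Output:} Whether $TJ_k(G)$ contains a path from $I$ to $J$.
\end{quote}
It is PSPACE-complete on planar graphs and on graphs of bounded bandwidth~\cite{HD,Wrochna}. Lokshtanov and Mouawad~\cite{LM} showed that it is NP-complete on bipartite graphs, where the components of $TJ_k(G)$ have diameter $\mathcal{O}(n^4)$.

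\paragraph{Parameterized complexity.}
The class XL consists of the problems solvable in deterministic space $f(k)\log n$ for a computable $f$. It contains complete problems for every level of the W-hierarchy. Hardness for W[1] and XL is meant under FPT reductions.

On general graphs, \tj{} is W[1]-hard~\cite{ItoTAMC}, and in fact XL-complete~\cite{BGS}. It is FPT on planar graphs~\cite{IKO} and on degenerate and nowhere dense classes~\cite{LMPRS}. Bousquet, Mary and Parreau~\cite{BMP} covered all these cases by proving that it is FPT on graphs with no $K_{\ell,\ell}$ subgraph, for every fixed $\ell$. Smaller kernels have since been found for subclasses~\cite{BC}. Beyond $K_{\ell,\ell}$-free graphs, Bartier et al.~\cite{girth} asked about bipartite and triangle-free graphs. Agrawal, Allumalla and Dhanekula~\cite{AAD} ruled out FPT algorithms there under Gap-ETH, which left the exact complexity open.

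We classify all \emph{monotone} classes, that is, classes closed under subgraphs. For $t\ge2$ and odd $g\geq 1$, let $F_{t,g}$ be obtained from $K_{t,t}$ by adding two paths of length $g$ with new internal vertices, called \emph{handles}. One handle joins two vertices of the first side, and the other joins two vertices of the second side. In particular $F_{t,1}$ is a biclique with two extra edges. Given a function $\lambda$, a graph is \emph{$\lambda$-tame} if for no odd $g$ does it have a subgraph $F_{\lambda(g),g}$. A class is \emph{tame} if its graphs are $\lambda$-tame for a common $\lambda$. So a monotone class fails to be tame exactly when, for some $g$, it contains $F_{t,g}$ for all $t$.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a monotone class. On $\mathcal C$, \tj{} is
\begin{enumerate}
\item[(i)] FPT if $\mathcal C$ omits some biclique~\cite{BMP};
\item[(ii)] W[1]-complete if $\mathcal C$ contains all bicliques and is tame;
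\item[(iii)] XL-complete, and PSPACE-complete, if $\mathcal C$ is not tame.
\end{enumerate}
\end{theorem}

In (ii), membership in W[1] is uniform when $\lambda$ can be chosen computable, as in all the examples below. Otherwise the reduction receives one integer of advice for each $k$. This membership follows from our main structural result, which needs no such proviso.

\begin{theorem}\label{thm:diam}
A monotone class $\mathcal C$ is tame if and only if there is a function $D$ such that, for all $G\in\mathcal C$ and all $k$, every component of $TJ_k(G)$ has diameter at most $D(k)$. If $\lambda$ is computable, then $D$ can be chosen computable.
\end{theorem}

Here are some consequences.
\begin{itemize}
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, the theorem of~\cite{BMP} accounts for every monotone class on which \tj{} is FPT.
\item Suppose that a class is defined by finitely many forbidden subgraphs. The problem is FPT if one of them is bipartite. Otherwise it is XL-complete, since the odd cycles of $F_{t,g}$ are longer than $g$. So it is XL-complete on triangle-free graphs.
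\item The problem is W[1]-complete on bipartite graphs, and also on graphs without two disjoint odd cycles, such as bipartite graphs with one extra vertex. Two extra edges make it XL-complete and PSPACE-complete.
\end{itemize}

The proof of Theorem~\ref{thm:diam} does not go through a kernel, and by (ii) it should not. Instead we allow tokens to be added and removed, and we pass to an infinite limit graph. There we combine a min-max theorem for odd paths~\cite{CGGGLS} with an exchange argument relative to a largest reachable independent set. Using such a set as a reference is in the spirit of the local minima of~\cite{LM}. The resulting function $D$ is not explicit. Section~\ref{sec:odd} gives the structure of tame graphs, Section~\ref{sec:diam} bounds the diameter, and Section~\ref{sec:hard} contains the lower bounds.

\paragraph{Hardness for graphs of VC-dimension $2$.}
The other extension considered in~\cite{BMP} is to graphs of bounded VC-dimension. It is shown there that the problem is polynomial in dimension $1$ and W[1]-hard in dimension $3$, and dimension $2$ is left as a question. We settle it in Section~\ref{sec:vc}.

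\begin{theorem}\label{thm:vc}
\tj{} is XL-complete on graphs of VC-dimension at most~$2$.
\end{theorem}

\section{Odd paths in tame graphs}\label{sec:odd}

In this section and the next one, graphs may be countably infinite. For $X\subseteq V(G)$, an \emph{$X$-path} is a path whose ends are in $X$ and whose internal vertices are not. It is \emph{odd} if it has an odd number of edges. Disjoint paths are always vertex-disjoint.

\begin{lemma}\label{lem:tame}
Let $G$ be $\lambda$-tame and let $s=\lambda(3)+1$.
\begin{enumerate}
\item $G$ has no subgraph $K_{s,s,s}$, and hence no clique of size $3s$.
\item If $X$ is infinite and every finite subset of $X$ has infinitely many common neighbors, then $G$ has no two disjoint odd $X$-paths.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $K_{s,s,s}$ contains $F_{s-1,3}$: take $K_{s-1,s-1}$ in the first two parts, and give each handle one of the two spare vertices of these parts and one vertex of the third part.

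Let $P_1,P_2$ be disjoint odd $X$-paths, of lengths $g_1,g_2$. Take a large finite set $X'\subseteq X$ containing their four ends, and a large set $Y'$ of common neighbors of $X'$ outside both paths. Adding an edge at each end of $P_2$ gives an odd path with ends in $Y'$. Each path can be prolonged by two edges of the biclique $(X',Y')$ without changing the side of its ends, so we can bring both to length $g=\max(g_1,g_2+2)$. Since $X'$ and $Y'$ are arbitrarily large, $G$ contains $F_{t,g}$ for all $t$, a contradiction. \qed
\end{proof}

A \emph{frame} for $X$ consists of disjoint vertex sets $O,L,R$ with $X\subseteq O\cup L$ and of a partition of $V(G)\setminus O$ into \emph{parts}, such that every edge of $G-O$ lies inside a part or joins $L$ to $R$. The vertices of $L\cup R$ are the \emph{core} vertices. The \emph{cost} of the frame is
\[ |O|+\sum_{H \text{ part}} \Big\lfloor \frac{|H\cap (L\cup R)|}{2}\Big\rfloor . \]
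The next statement is the min-max theorem of~\cite{CGGGLS} for the group $\mathbb Z_2$ with every edge labelled $1$. In their terms, $L\cup R$ is the enlarged set of terminals and $R$ is the set of its shifted vertices.

\begin{theorem}[Chudnovsky et al.~\cite{CGGGLS}]\label{thm:paths}
In a finite graph, the maximum number of disjoint odd $X$-paths equals the minimum cost of a frame for $X$.
\end{theorem}

\begin{corollary}\label{cor:frame}
A countable graph with no two disjoint odd $X$-paths has a frame for $X$ of one of the following types.
\begin{itemize}
\item \emph{Apex frame:} $|O|\le1$ and every part has at most one core vertex.
\item \emph{Triple frame:} $O=\emptyset$, one part $\Gamma$ has exactly three core vertices, and every other part has at most one.
\end{itemize}
\end{corollary}
\begin{proof}
Enumerate the vertices. By Theorem~\ref{thm:paths}, the subgraph induced by the first $n$ of them has a frame of cost at most $1$. It has finitely many such frames, and each restricts to such a frame on the first $n-1$ vertices. K\H{o}nig's lemma gives a frame of cost at most $1$ for the whole graph. If some part has exactly two core vertices, move one of them to $O$. \qed
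\end{proof}

\section{Bounded diameter in tame classes}\label{sec:diam}

This section proves the following, which is one direction of Theorem~\ref{thm:diam}.

\begin{theorem}\label{thm:upper}
For all $\lambda$ and $k$, the components of $TJ_k(G)$ have bounded diameter as $G$ ranges over the finite $\lambda$-tame graphs. The bound is computable from $\lambda$ and $k$.
\end{theorem}

For $m\ge0$, let $\TAR_m(G)$ be the graph whose nodes are the finite independent sets of size at least $m$, two of them being adjacent if they differ by adding or removing one vertex. By~\cite[Theorem~1]{KMM}, two $k$-independent sets are at distance $d$ in $TJ_k(G)$ if and only if they are at distance $2d$ in $\TAR_{k-1}(G)$. This also holds for infinite $G$, since a walk uses finitely many vertices.

A component $K$ of $\TAR_m(G)$ is \emph{bounded} if its members have bounded size. Its members of largest size are then called \emph{maximum}. No vertex can be added to a maximum set.

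Section~\ref{sec:ops} introduces two operations. In Section~\ref{sec:finite} we use them to show that bounded components of tame graphs are finite. Section~\ref{sec:back} returns to finite graphs.

\subsection{Projections and splittings}\label{sec:ops}

Let $T$ be a maximum set of a bounded component $K$. A \emph{cut for $T$} is a partition $(U,W,Z)$ of $V(G)$ such that $|Z|\le1$ and no edge between $U$ and $W$ has an end in $T$. Other edges between $U$ and $W$ are allowed. The \emph{projections} of an independent set $S$ are
\begin{align*}
\pi_U(S)&=(S\cap U)\cup(T\cap W)\cup(S\cap T\cap Z),\\
\pi_W(S)&=(S\cap W)\cup(T\cap U)\cup(S\cap T\cap Z).
\end{align*}
Both are independent. Let $K_U$ be the set of members of $K$ that can be reached from $T$ without adding or removing any vertex of $W$. Define $K_W$ symmetrically.

\begin{lemma}\label{lem:proj}
At least one of the following holds.
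\begin{enumerate}
\item[(a)] For all $S\in K$, both projections of $S$ belong to $K$ and have size at least $|S|$.
\item[(b)] $Z=\{v\}$, and for some $Y\in\{U,W\}$ there is a maximum set $T'\in K_Y$ with $v\notin T'$. Moreover, if $v\notin T$, then $v$ has no neighbor in $T'\cap Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (b) fails and let $M=|T|$. Every independent set $S$ satisfies
\begin{equation}\label{eq:sum}
|\pi_U(S)|+|\pi_W(S)|=|S|+M-|Z\cap(S\triangle T)|.
\end{equation}
Call $S\in K$ \emph{good} if $\pi_U(S)\in K_U$ and $\pi_W(S)\in K_W$. The projections of a good set $S$ have size at most $M$. If $Z=\{v\}$ and $v\in S\triangle T$, they have size at most $M-1$, since a projection of size $M$ would satisfy (b). In both cases, \eqref{eq:sum} shows that each projection has size at least $|S|$.

Let $S'$ be a neighbor of a good set $S$. When we pass from $S$ to $S'$, each projection is unchanged or undergoes the same addition or removal. It loses a vertex only if $|S|=|S'|+1\ge m+1$, so its size remains at least $m$. Hence $S'$ is good. As $T$ is good and $K$ is connected, (a) follows. \qed
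\end{proof}

The second operation is classical. To \emph{split} a vertex $v$, replace it by a path $v_1v'v_2$ and give each former edge at $v$ to one of $v_1,v_2$. For an independent set $S$, put $S^+=S-v+v_1+v_2$ if $v\in S$, and $S^+=S+v'$ otherwise.

\begin{lemma}\label{lem:split}
Let $G'$ be obtained from $G$ by splitting $v$.
\begin{enumerate}
\item If $I,J$ are connected in $TJ_k(G)$, then $I^+,J^+$ are connected in $TJ_{k+1}(G')$.
\item There is a map $\varphi$ with $\varphi(S^+)=S$ and $|\varphi(S)|\ge|S|-1$ that sends every walk of $\TAR_k(G')$ to a walk of $\TAR_{k-1}(G)$ of at most the same length.
\end{enumerate}
\end{lemma}
\begin{proof}
A jump not involving $v$ can be copied. Consider a jump from $u$ to $v$. No token other than $u$ is adjacent to $v$, and by symmetry $u$ is not adjacent to $v_2$. So we may jump from $v'$ to $v_2$ and then from $u$ to $v_1$. A jump out of $v$ is the reverse.

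For the second item, let $\varphi(S)$ be $S\setminus\{v_1,v',v_2\}$, together with $v$ if $v_1,v_2\in S$. This set is independent, and it changes by at most one vertex when $S$ does. \qed
\end{proof}

\subsection{Bounded components are finite}\label{sec:finite}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:heart}
Let $X$ be an infinite set that has an apex frame or a triple frame. Then no bounded component $K$ of $\TAR_m(G)$ has every vertex of $X$ in one of its members.
\end{lemma}
\begin{proof}
Assume that $K$ is such a component.

\smallskip\noindent\emph{Preparation.}
The three core vertices of $\Gamma$ in a triple frame are called \emph{terminals}. We first arrange that they belong to $L$ and are pairwise non-adjacent. Split each terminal $v$, giving the edges that leave $\Gamma$ to $v_1$ and the other edges to $v_2$.
\begin{itemize}
\item If $v\in L$, keep $v_1,v',v_2$ in $\Gamma$, with $v_1\in L$ as the new terminal.
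\item If $v\in R$, let $v_1\in R$ form a part by itself, and keep $v',v_2$ in $\Gamma$, with $v'\in L$ as the new terminal.
\end{itemize}
Also delete $v$ from $X$. Every vertex of $X$ lies in a member of $K$ of size exactly $m+1$. So by Lemma~\ref{lem:split}, each splitting yields a bounded component, for the threshold $m+1$, whose members still cover $X$. We keep the names $G$, $m$ and $K$.

Parts other than $\Gamma$ are called \emph{ordinary}. All of $R$ now lies in ordinary parts. For a maximum set $T$, let $W_T$ be the union of the ordinary parts whose core vertex is in $(L\cap T)\cup(R\setminus T)$. Let $U_T$ be the union of the other ordinary parts. No edge between $U_T$ and $W_T$ has an end in $T$. Indeed, such an edge joins some $l\in L$ to some $r\in R$. If $l\in T$ then both ends are in $W_T$, and if $r\in T$ then both are in $U_T$.

A cut $(U,W,Z)$ for $T$ is \emph{standard} if $U_T\subseteq U$ and $W_T\subseteq W$. For such a cut we have $R\cap T\subseteq U$ and $R\setminus T\subseteq W$. Consequently,
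\begin{equation}\label{eq:R}
T'\cap R\subseteq T'\cap T\cap U\quad\text{for every set $T'$ that agrees with $T$ on $W$.}
\end{equation}

\smallskip\noindent\textbf{Claim 1.} \emph{Outcome (a) of Lemma~\ref{lem:proj} fails for every standard cut.}

Choose an infinite set $X'\subseteq X\setminus T$ of vertices in ordinary parts that all have the same neighbors in $T\cup O$. Then $X'\subseteq L\cap U$. The vertices of $X'$ lie in different parts, so they are pairwise non-adjacent. Take $u\in X'$ and $S\in K$ with $u\in S$. If (a) holds, the set $P=\pi_U(S)$ belongs to $K$, and it contains $u$.

For all but finitely many $u'\in X'$, the part of $u'$ is disjoint from $P$. A neighbor of such a vertex $u'$ in $P$ would lie in $R\cup O$, hence in $T\cup O$ by~\eqref{eq:R}, and so would be adjacent to $u$. This is impossible. Thus arbitrarily many vertices can be added to $P$, and $K$ is not bounded. This proves Claim~1.

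In particular, no maximum set has a standard cut with $Z=\emptyset$.

\smallskip\noindent\emph{Apex frames.}
If $O=\emptyset$, then $(U_T,W_T,\emptyset)$ is a standard cut, a contradiction. So let $O=\{o\}$. If a maximum set $T$ avoids $o$, then $o$ has neighbors in both $T\cap U_T$ and $T\cap W_T$. Otherwise we could add $o$ to one side and get a standard cut with $Z=\emptyset$.

Choose a maximum set $T$, avoiding $o$ if possible. By Claim~1, outcome (b) holds for the cut $(U_T,W_T,\{o\})$. It gives a maximum set $T'$ avoiding $o$, so $o\notin T$ by the choice of $T$. Hence all neighbors of $o$ in $T'$ lie on one side of the cut, and $T'$ agrees with $T$ on that side. If that side is $W_T$, then $W_T\subseteq W_{T'}$. If it is $U_T$, then $U_T\subseteq U_{T'}$. Either case contradicts the previous paragraph applied to $T'$.

\smallskip\noindent\emph{Triple frames.}
For a maximum set $T$, a terminal is \emph{occupied} if it is in $T$. It is \emph{blocked inside} if it has a neighbor in $T\cap\Gamma$, and \emph{blocked outside} if it has a neighbor in $T\setminus\Gamma$. It is \emph{doubly blocked} if both hold. An unoccupied terminal is blocked in at least one way.

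The neighbors of a terminal outside $\Gamma$ lie in $R$. So a terminal that is not blocked outside has no neighbor in $U_T$, and no edge from an unoccupied terminal to $W_T$ has an end in $T$. These two facts show that all the partitions used below are cuts.

\smallskip\noindent\textbf{Claim 2.} \emph{Every maximum set $T$ has an occupied terminal and a doubly blocked terminal.}

If no terminal is occupied, then $(U_T\cup\Gamma,W_T,\emptyset)$ is a standard cut. If none is doubly blocked, add to $U_T$ the terminals that are blocked outside, and add the rest of $\Gamma$ to $W_T$. This is again a standard cut with $Z=\emptyset$. Both contradict Claim~1.

\smallskip\noindent\textbf{Claim 3.} \emph{If exactly one terminal $y$ is occupied in a maximum set $T$, then in some maximum set $y$ is blocked inside but not outside.}

By Claim~1, outcome (b) holds for the cut $(U_T\cup(\Gamma-y),W_T,\{y\})$. It gives a maximum set $T'$ with $y\notin T'$. If $T'\in K_W$, then $T'$ has no occupied terminal, contrary to Claim~2. So $T'\in K_U$. By~\eqref{eq:R}, $y$ is not blocked outside in $T'$, and therefore it is blocked inside.

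\smallskip\noindent\textbf{Claim 4.} \emph{If exactly one terminal $x$ is blocked outside in a maximum set $T$, then a walk that never uses $x$ leads from $T$ to a maximum set in which $x$ is not blocked inside.}

By Claim~1, outcome (b) holds for the cut $(U_T,W_T\cup(\Gamma-x),\{x\})$. Let $T'$ be the resulting set. If $Y=U$, then $x$ has no neighbor in $T'\cap U$. By~\eqref{eq:R} no terminal is then blocked outside in $T'$, contrary to Claim~2. So $Y=W$, and $x$ is not blocked inside in $T'$. The walk from $T$ to $T'$ keeps the neighbors of $x$ in $T\cap U$, so it never uses $x$. This proves Claim~4.

\smallskip
Some maximum set has exactly one occupied terminal. Indeed, if two are occupied, apply Claim~4 to the third one and then Claim~2 to the resulting set. By Claims~3 and~2, we can therefore fix a maximum set $T$ and name the terminals so that, in $T$,
\[ \text{$x$ is doubly blocked,\quad $y$ is occupied,\quad $z$ is blocked inside only.} \]
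Let $K'\subseteq K$ be the component of $T$ in $\TAR_m(G-x)$. Its maximum sets are maximum in $K$, so Claim~2 applies to them, with blocking evaluated in $G$. We finish by applying Lemma~\ref{lem:proj} to $K'$, in the graph $G-x$.

\smallskip\noindent\emph{Case 1: in some maximum set $T_1\in K'$, a terminal $p\in\{y,z\}$ is neither occupied nor blocked inside.}
By Claim~2, the other terminal of $\{y,z\}$ is occupied in $T_1$. So
\[ U=U_{T_1}+p,\qquad W=W_{T_1}\cup(\Gamma\setminus\{x,p\}),\qquad Z=\emptyset \]
is a cut for $T_1$ in $G-x$. Outcome (a) holds, and both projections of $T$ are maximum.

If $p=y$, then $\pi_W(T)$ has no occupied terminal, because $y\notin T_1$ and $z\notin T$. This contradicts Claim~2. If $p=z$, consider $\pi_U(T)$, which avoids $z$. It agrees with $T_1$ on $W$, so $z$ is not blocked inside. Its vertices in $R$ belong to $T$, so $z$ is not blocked outside. Then $z$ can be added to a maximum set, a contradiction.

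\smallskip\noindent\emph{Case 2: there is no such set.}
By Claim~4, there is a maximum set $T_2\in K'$ in which $x$ is not blocked inside. By Claim~2, one terminal $p\in\{y,z\}$ is doubly blocked in $T_2$ and the other one, $q$, is occupied. So
\[ U=U_{T_2},\qquad W=W_{T_2}\cup(\Gamma\setminus\{x,p\}),\qquad Z=\{p\} \]
is a cut for $T_2$ in $G-x$. We examine the outcomes of Lemma~\ref{lem:proj}.
\begin{itemize}
\item Outcome (b) with $Y=W$ gives a maximum set in which $p$ is neither occupied nor blocked inside. This is excluded in Case~2.
\item Outcome (b) with $Y=U$ gives a maximum set that agrees with $T_2$ on $W$. In it, $x$ is not blocked inside and $q$ is occupied. By~\eqref{eq:R}, $p$ is not blocked outside. So no terminal is doubly blocked.
\item Outcome (a) makes $\pi_U(T)$ maximum. This set agrees with $T_2$ on $W$, so $x$ is not blocked inside. Its vertices in $R$ belong to $T$, so $y$ and $z$ are not blocked outside. Again no terminal is doubly blocked.
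\end{itemize}
The last two outcomes contradict Claim~2. \qed
\end{proof}

\begin{corollary}\label{cor:finite}
If $G$ is countable and $\lambda$-tame, then every bounded component $K$ of $\TAR_m(G)$ is finite.
\end{corollary}
\begin{proof}
Otherwise, by the infinite sunflower lemma, $K$ contains distinct sets $S_1,S_2,\dots$ of the same size whose pairwise intersections all equal one set $C$. Write $S_i\setminus C=\{v_i^1,\dots,v_i^p\}$ and $y_i=v_i^1$. By Ramsey's theorem we may assume that, for each $a$, whether $v_i^a$ is adjacent to $y_j$ is the same for all $i<j$. The $y_j$ are pairwise non-adjacent, as $G$ has no infinite clique.

Since $K$ is bounded, $S_1\cup\{y_2,y_3,\dots\}$ is not independent. So there is an index $a$ such that $v_i^a$ is adjacent to $y_j$ whenever $i<j$. By Lemma~\ref{lem:tame} and Corollary~\ref{cor:frame}, the set $X=\{v_i^a : i\ge1\}$ has an apex frame or a triple frame. This contradicts Lemma~\ref{lem:heart}. \qed
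\end{proof}

\subsection{Back to finite graphs}\label{sec:back}

Fix $\lambda$ and $k$, and let $s=\lambda(3)+1$.

\begin{lemma}\label{lem:ball}
For every $M$ there is $\rho$ with the following property. For every $k$-independent set $I$ of a finite $\lambda$-tame graph $G$, the ball of radius $\rho$ around $I$ in $\TAR_{k-1}(G)$ either is the whole component of $I$ or contains a set of size greater than $M$.
\end{lemma}
\begin{proof}
Suppose that $(G_n,I_n)$ is a counterexample for $\rho=n$, for every $n$. Let $S$ be at distance at most $n-M-1$ from $I_n$. Among the vertices that can be added to $S$ there is no independent set of size $M+1$, and no clique of size $3s$. By Ramsey's theorem, the degree of $S$ is bounded in terms of $M$ and $s$. So there is a function $b$ such that, for $n>r+M$, the ball of radius $r$ around $I_n$ uses at most $b(r)$ vertices of $G_n$.

Number the vertices of $G_n$ by increasing radius of first use, so that $I_n=\{1,\dots,k\}$. By a diagonal argument, pass to a subsequence along which the adjacency of each pair of integers is eventually constant. This defines a graph $G$ on the positive integers. Each finite induced subgraph of $G$ occurs in some $G_n$, so $G$ is $\lambda$-tame.

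Let $K$ be the component of $\{1,\dots,k\}$ in $\TAR_{k-1}(G)$. A finite walk in $K$ also exists in $G_n$ for large $n$, so the members of $K$ have size at most $M$. On the other hand, for large $n$ the graph $\TAR_{k-1}(G_n)$ has a path of length $r$ from $I_n$ that uses only the vertices $1,\dots,b(r)$. This path also exists in $K$. Hence $K$ is infinite, contradicting Corollary~\ref{cor:finite}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Choose $M\ge k$ large in terms of $k$ and $s$. We claim that, among any three independent sets of size $M+1$ in a $\lambda$-tame graph, two contain $k$-subsets whose union is independent. This is clear if two of them share $k$ vertices. Otherwise discard the shared vertices and apply the bipartite Ramsey theorem to each of the three pairs. We get subsets of size $\max(k,s)$ such that each pair is complete or anticomplete. Since there is no $K_{s,s,s}$, some pair is anticomplete. The two sets given by the claim are at distance at most $4(M+1)$ in $\TAR_{k-1}(G)$.

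Take $\rho$ from Lemma~\ref{lem:ball}. If a component of $TJ_k(G)$ has diameter at least $2d$, it contains three sets at pairwise distance at least $2d$ in $\TAR_{k-1}(G)$. If the ball of radius $\rho$ around one of them is its whole component, then $2d\le\rho$. Otherwise each of them is within distance $\rho$ of a set of size $M+1$, and $2d\le 2\rho+4(M+1)$. So the diameter is bounded.

Finally, two sets at distance $d$ in $TJ_k(G)$ remain at distance $d$ in the subgraph induced by a shortest transformation, which has at most $k+d$ vertices. Given $\lambda$, we can therefore test whether distance $d$ occurs in some $\lambda$-tame graph, and search for the first $d$ that does not. \qed
\end{proof}

\section{Hardness}\label{sec:hard}

\subsection{Bipartite graphs}

We use the gap version of the biclique problem due to Lin. His theorem gives $n^{\Omega(1/\kappa)}$ common neighbors in the first case. Padding the input with isolated vertices yields the form below.

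\begin{theorem}[Lin~\cite{Lin}]\label{thm:lin}
There are computable functions $s(\kappa)$, $\ell(\kappa)$ and an algorithm which, given a graph $G$ and integers $\kappa$ and $h$, builds in time $f(\kappa,h)|G|^{\mathcal O(1)}$ a bipartite graph $H=((A,B),E)$ with the following properties. If $G$ has a clique of size $\kappa$, then some $s(\kappa)$ vertices of $A$ have at least $h$ common neighbors. Otherwise any $s(\kappa)$ vertices of $A$ have at most $\ell(\kappa)$ common neighbors.
\end{theorem}

\begin{lemma}\label{lem:bip}
\tj{} is W[1]-hard on bipartite graphs.
\end{lemma}
\begin{proof}
Let $s=s(\kappa)$, $p=\ell(\kappa)+2$ and $k=sp$, and apply Theorem~\ref{thm:lin} with $h=k$. We may assume that $|A|\ge s$ and $|B|\ge k$, as otherwise there is no clique. Build the bipartite graph with sides $A'=A\times\{1,\dots,p\}$ and $B$, where $(a,i)$ is adjacent to $b$ if and only if $ab\notin E$. Let $I\subseteq B$ and $J\subseteq A'$ be any sets of size $k$.

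Suppose that $s$ vertices of $A$ have $k$ common neighbors in $H$. Move the tokens from $I$ to these common neighbors, then to the $k$ copies of the $s$ vertices, and then to $J$. Conversely, a transformation from $I$ to $J$ has at some point exactly $(s-1)p+1$ tokens in $A'$. They lie on copies of at least $s$ vertices of $A$. The other $p-1>\ell(\kappa)$ tokens are common neighbors of these vertices in $H$. \qed
\end{proof}

\subsection{Two extra edges}\label{sec:machine}

Fix a problem in XL and a deterministic machine for it, with a read-only input of length $n$ and a binary work tape. The work tape consists of $r$ blocks of $\lceil\log n\rceil$ cells, where $r\ge3$ is odd and is a computable function of the parameter. A configuration consists of the state, the two head positions and the contents of the blocks. An \emph{instruction} specifies the state, the two symbols read, the new state, the bit written and the head moves. Each instruction acts as an injective partial map on configurations.

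We may assume that there is a unique accepting configuration and that no instruction applies to it. In the \emph{configuration graph}, each configuration is joined to its successor. The component of the accepting configuration is a tree, and it contains the initial configuration if and only if the machine accepts.

We first make the computation reversible, using the Euler tour technique of Lange, McKenzie and Tapp~\cite{LMT}. Put $P=8r$.

\begin{lemma}\label{lem:orbit}
The following problem is XL-hard with parameter $r$. We are given finite sets $C$ and $\Sigma$, permutations $g_j$ of $C\times\Sigma$ for $j\in\mathbb Z_P$, and tuples $\mathbf a,\mathbf b\in C\times\Sigma^r$. Define $(c_j,w_j)_{j\in\mathbb Z}$ by
\[ (c_0,w_0,\dots,w_{r-1})=\mathbf a,\qquad (c_{j+1},w_{j+r})=g_j(c_j,w_j). \]
Decide whether $(c_j,w_j,\dots,w_{j+r-1})=\mathbf b$ for some multiple $j$ of $P$.
\end{lemma}
\begin{proof}
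Introduce two \emph{ports} $\theta^+,\theta^-$ for each instruction $\theta$, and consider the pairs formed by a configuration and a port. Let $\sigma$ permute the ports cyclically. Let $\iota$ exchange $(\gamma,\theta^+)$ with $(\theta(\gamma),\theta^-)$ whenever $\theta$ applies to $\gamma$, and fix the other pairs. The permutation $\sigma\iota$ preserves the components of the configuration graph. On a tree component it has a single cycle, because $\sigma$ has one cycle per configuration and the transposition of each tree edge merges two cycles.

Let $\Sigma$ be the set of possible contents of a block, and let an element of $C$ record the state, the head positions and the port. Write $\iota=\iota_1\cdots\iota_r$, where $\iota_i$ performs the exchanges for which $\gamma$ scans a cell of block $i$. These factors have disjoint supports, and $\iota_i$ involves only the element of $C$ and block $i$.

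Take $g_{i-1}=\iota_i$ for $1\le i\le r$, take $g_r=\sigma$, and let the other $g_j$ be the identity. Then $w_j$ is the current content of block $1+(j\bmod r)$, and $P$ steps apply $\sigma\iota$ once. Let $\mathbf a$ and $\mathbf b$ be the accepting and the initial configuration, with arbitrary ports. \qed
\end{proof}

\begin{lemma}\label{lem:two}
\tj{} is XL-hard on subgraphs of the graphs $F_{t,1}$.
\end{lemma}
\begin{proof}
Take an instance of Lemma~\ref{lem:orbit}. Put $e_j=(c_j,w_j)$ and $h=2r+1$. We build a graph in which the tokens are forced to follow the sequence $(e_j)$, forwards or backwards.

\smallskip\noindent\emph{Construction.}
The vertices are grouped into \emph{slots}. For $j\in\mathbb Z_P$ there is a one-vertex slot $s_j$, and there are two \emph{data} slots $d^1_j,d^2_j$. The slot $d^a_j$ has a vertex $d^a_j(e)$ for each $e\in C\times\Sigma$. For $j\in\mathbb Z_4$ there is a one-vertex slot $q_j$. A slot is on the left side if its index is even, and on the right side otherwise.

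For each $j\in\mathbb Z$ we schedule four jumps between slots:
\[
\begin{array}{c|cccc}
\text{time}\ & 4j & 4j+1 & 4j+2 & 4j+3\\ \hline
\text{jump}\ &\ d^1_{j-h}\to s_j\ &\ d^2_{j-h}\to d^1_j\ &\ s_{j-1}\to d^2_j\ &\ q_{j-2}\to q_j
\end{array}
\]
Thus the slots are \emph{alive} during the following intervals:
\begin{align*}
s_j&:\ (4j,\,4j+6), & d^1_j&:\ (4j+1,\,4j+4h),\\
q_j&:\ (4j+3,\,4j+11), & d^2_j&:\ (4j+2,\,4j+4h+1).
\end{align*}
There are four kinds of edges.
\begin{enumerate}
\item[(E1)] Two slots of type $s$ or $d$ are completely joined if they are on opposite sides and are never alive together.
\item[(E2)] For $a,b\in\{1,2\}$, the vertex $d^a_j(e)$ is adjacent to $d^b_{j+1}(e')$ if $g_j(e)$ and $e'$ differ in the first coordinate. It is adjacent to $d^b_{j+r}(e')$ if they differ in the second coordinate.
\item[(E3)] $s_j$ is adjacent to $q_{j+1}$.
\item[(E4)] $q_0q_2$ and $q_1q_3$ are edges.
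\end{enumerate}
Since $r$ is odd, only the two edges of (E4) lie inside a side, one in each. So the graph is a subgraph of some $F_{t,1}$.

For $\tau\in\mathbb Z+\frac12$, let $S_\tau$ contain one vertex of each slot alive at time $\tau$. For a data slot whose current interval has index $j\in\mathbb Z$, this vertex is $d^a_j(e_j)$. Then $|S_\tau|=2h+3$. The set $S_\tau$ is independent: for (E2), note that the indices of data slots alive together differ by at most $h<P-r$. Moreover the two ends of every scheduled jump are adjacent, by (E1) or (E4), because $h$ is odd and $P>2h$.

\smallskip\noindent\emph{Rigidity.}
We claim that every vertex outside $S_{\tau-1}\cup S_\tau\cup S_{\tau+1}$ has at least two neighbors in $S_\tau$. It follows that $S_{\tau-1}$ and $S_{\tau+1}$ are the only neighbors of $S_\tau$ in the reconfiguration graph. Call a slot \emph{current} if it is alive at one of the times $\tau-1$, $\tau$, $\tau+1$.

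First let $v=d^a_j(e)$ belong to a current slot, with $e\ne e_j$. Then $4j<\tau<4j+4h+2$.
\begin{itemize}
\item If $\tau<4(j+r+1)$, the four data slots of indices $j-1$ and $j-r$ are alive. Now $e_j$ consists of the first coordinate of $g_{j-1}(e_{j-1})$ and the second coordinate of $g_{j-r}(e_{j-r})$. So $v$ is adjacent to both tokens of one of these indices.
\item Otherwise the four data slots of indices $j+1$ and $j+r$ are alive. Since $g_j(e)\ne g_j(e_j)=(c_{j+1},w_{j+r})$, the same conclusion holds.
\end{itemize}

Next let $v=q_j$ be non-current. We can choose the index $j$ so that $4j-4<\tau<4j+2$. Then $v$ is adjacent to the tokens $q_{j-2}$ and $s_{j-1}$.

Finally let $v$ belong to a non-current slot of type $s$ or $d$. Let $\delta<\tau$ be the last death of this slot, and let $\beta>\tau$ be its next birth, with index $j$. The reflection $\tau\mapsto2-\tau$ preserves the schedule and the edges (E1) and (E3), up to exchanging the sides and renaming
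\[ s_j\leftrightarrow s_{-j-1},\qquad d^1_j\leftrightarrow d^2_{-j-h},\qquad q_j\leftrightarrow q_{-j-3}. \]
We use only these edges, so we may assume that $\tau-\delta\ge\beta-\tau$. Then $\tau-\delta\ge2P-2h\ge4h$, so every token of $S_\tau$ was born after $\delta$. By (E1), $v$ is adjacent to every token of type $s$ or $d$ on the opposite side that dies no later than $\beta$.

The data slots of the opposite side die at the times $4i$ and $4i+1$ with $i\equiv j \pmod 2$, and the next two to die are always alive already. As $\beta\geq 4j$, this gives two neighbors when $\tau<4j-7$. For larger $\tau$ we have $4j-7<\tau<\beta-1$, and two neighbors are as follows.
\begin{itemize}
\item If $v=s_j$, take the tokens of $d^1_{j-h}$ and $q_{j+1}$.
\item If $v$ is in $d^1_j$, or if $v$ is in $d^2_j$ and $\tau<4j$, take those of $d^1_{j-h}$ and $d^2_{j-h}$.
\item If $v$ is in $d^2_j$ and $\tau=4j+\frac12$, take those of $d^2_{j-h}$ and $s_{j-1}$.
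\end{itemize}
This proves the claim.

\smallskip\noindent\emph{Conclusion.}
Let $I=S_{4h-1/2}$. It consists of $s_{h-1}$, $q_{h-2}$, $q_{h-1}$ and the vertices $d^a_j(e_j)$ for $0\le j<h$, so it is easily computed from $\mathbf a$. Define $J$ in the same way from $\mathbf b$. The component of $I$ consists of the sets $S_\tau$. The slots $d^1_0$, $s_{h-1}$ and $q_{h-1}$ are alive together only when $\tau\equiv4h-\frac12\pmod{4P}$. Hence $J$ is reachable if and only if $(c_j,w_j,\dots,w_{j+r-1})=\mathbf b$ for some multiple $j$ of $P$. The graph has size polynomial in $r$, $|C|$ and $|\Sigma|$, and there are $4r+5$ tokens. \qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:diam}]
Suppose that $\mathcal C$ contains $F_{t,g}$ for all $t$. Subdividing an edge twice is a special case of splitting a vertex. So $g-1$ splittings turn the graph of Lemma~\ref{lem:two} into a subgraph of some $F_{t,g}$. By Lemma~\ref{lem:split}, they preserve the answer and do not decrease distances. Thus \tj{} is XL-hard on $\mathcal C$, and it is in XL by~\cite{BGS}. For a machine with polynomial space, the same reduction with blocks of one cell runs in polynomial time. This proves (iii).

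Now run the construction with $r=3$ and $|\Sigma|=1$, taking for $g_0$ a cyclic permutation of $C$ and for the other $g_j$ the identity. The sets $S_\tau$ form a cycle of length $4P|C|$. Hence the diameter is unbounded on $\mathcal C$ for a fixed number of tokens. With Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:diam}.

A monotone class that contains all bicliques contains all bipartite graphs, so Lemma~\ref{lem:bip} gives the hardness in (ii). On a tame class it suffices to look for a transformation of length at most $D(k)$. That problem is in W[1] when the length is part of the parameter~\cite{BGS}. \qed
\end{proof}

\section{VC-dimension $2$}\label{sec:vc}

A set $X$ of vertices is \emph{shattered} if each of its subsets equals $N[v]\cap X$ for some vertex $v$. As in~\cite{BMP}, the \emph{VC-dimension} of a graph is the largest size of a shattered set. We encode inequalities by cliques joined through nested neighborhoods, a device also used in~\cite{BBCTW,girth}. The next lemma says when such a graph has small dimension.

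\begin{lemma}\label{lem:vc}
Let $V(G)$ be partitioned into linearly ordered cliques, and let $H$ be obtained by contracting each of them to a vertex. Assume that:
\begin{enumerate}
\item $H$ has no cycle of length $3$ or $4$;
\item every closed neighborhood meets every clique in an interval;
\item for any two cliques $Q,Q'$, the sets $N(v)\cap Q$ with $v\in Q'$ are nested.
\end{enumerate}
Then $G$ has VC-dimension at most $2$.
\end{lemma}
\begin{proof}
Suppose that $\{a,b,c\}$ is shattered, and let $v_{ab}$, $v_{ac}$, $v_{bc}$, $v_{abc}$ be vertices with the indicated traces. If $a<b<c$ are in one clique, then $v_{ac}$ violates Item~2.

Suppose that $a,b$ are in a clique $Q$ and $c$ is not. Then $v_{ac}$ and $v_{bc}$ are outside $Q$. By Item~1 they lie in the same clique, which violates Item~3.

So $a,b,c$ are in different cliques. Let $Q$ be the clique of $v_{abc}$. If $Q$ contains one of them, say $b$, then Item~1 forces $v_{ac}\in Q$. But then $b\in N[v_{ac}]$, a contradiction. Otherwise Item~1 forces $v_{ab},v_{ac},v_{bc}\in Q$. Say that $v_{ab}$ lies between the other two. By Item~2 it is adjacent to $c$, a contradiction. \qed
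\end{proof}

A \emph{move} on $\{1,\dots,N\}^r$ is a partial map $\mu(v)=(f_1(v_1),\dots,f_r(v_r))$, where each $f_i$ is a strictly increasing partial map on $\{1,\dots,N\}$. A set of moves defines an undirected graph with edges $v\mu(v)$.

\begin{lemma}\label{lem:moves}
Deciding whether two vectors are connected in this graph is XL-hard, with $r$ and the number of moves as parameters.
\end{lemma}
\begin{proof}
Take the machine of Section~\ref{sec:machine}. Encode a configuration by the vector $((c,w_1),\dots,(c,w_r))$, where $c$ lists the state and the two head positions and $w_i$ is block $i$. Order the pairs $(c,w)$ lexicographically.

For each instruction $\theta$ and each block $b$ we define a move. The map $f_i$ is defined on $(c,w)$ when the state and the input symbol match $\theta$, the work head is in block $b$, and the heads stay on their tapes. For $i=b$ we also require that the scanned bit of $w$ match $\theta$. The map updates $c$, and for $i=b$ it also rewrites the scanned bit.

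On the domain of $f_i$, the state is fixed and the head positions are shifted by constants. For fixed $c$, the number $w$ is shifted by a constant. So $f_i$ is strictly increasing. The moves and their inverses send encodings to encodings, and on encodings they give exactly the configuration graph. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:vc}]
Membership follows from~\cite{BGS}. For hardness we reduce from Lemma~\ref{lem:moves}. We use three vectors $x,y,z$ of $r$ variables each, and the following \emph{modes}:
\[ A:\ x=y,\qquad B_\mu:\ z=\mu(y)\ \text{ for each move $\mu$},\qquad C:\ x=z. \]
Each mode is a conjunction of $2r$ \emph{atoms} $\phi(u)\le\psi(u')$, where $u,u'$ are distinct variables and $\phi,\psi$ are non-decreasing maps into $\{0,\dots,N+1\}$. Indeed, $z_i=f_i(y_i)$ is equivalent to $f_i^+(y_i)\le z_i\le f_i^-(y_i)$. Here $f_i^+(a)$ is the value of $f_i$ at the first point of its domain that is at least $a$, or $N+1$ if there is none. Similarly $f_i^-(a)$ is its value at the last point that is at most $a$, or $0$. Atoms of different modes are regarded as distinct.

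\smallskip\noindent\emph{Construction.}
Create a clique $\{u[1],\dots,u[N]\}$ for each variable $u$, and a \emph{selector} clique with one vertex per mode. For each atom $\alpha$, say $\phi(u)\le\psi(u')$, create three cliques $\alpha^i=\{\alpha^i[0],\dots,\alpha^i[N+1]\}$ for $i=1,2,3$. Add a last vertex $\mathit{off}_\alpha$ to $\alpha^2$, and join it to the selector vertex of the mode of $\alpha$. Finally join
\begin{itemize}
\item $u[a]$ to $\alpha^1[b]$ if $\phi(a)>b$;
\item $\alpha^i[b]$ to $\alpha^{i+1}[b']$ if $b>b'$, for $i=1,2$;
\item $\alpha^3[b]$ to $u'[a]$ if $b>\psi(a)$.
\end{itemize}
The contracted graph consists of the paths $u\,\alpha^1\alpha^2\alpha^3u'$ and of a star from the selector to the nodes $\alpha^2$. It has no cycle shorter than $6$. Items~2 and~3 of Lemma~\ref{lem:vc} are immediate from the definition of the edges, so the VC-dimension is at most~$2$.

Let $k$ be the number of cliques, which depends only on the parameters. A $k$-independent set has one token in each clique. It thus selects a mode and values for the variables, and these values satisfy the mode.

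Conversely, a mode and values satisfying it define a \emph{canonical} $k$-independent set. For an atom of the selected mode, put its three tokens at level $\phi(u)$. For any other atom, put them on $\alpha^1[N+1]$, $\mathit{off}_\alpha$ and $\alpha^3[0]$. Let $I_v$ be the canonical set of mode $A$ with $x=y=z=v$. We show that $I_v$ and $I_{v'}$ are connected if and only if $v$ and $v'$ are.

\smallskip\noindent\emph{Equivalence.}
In a canonical set, a variable that does not occur in the selected mode can be changed by one jump. We can also switch to any other mode that the values satisfy. For each atom of the new mode, move the tokens of $\alpha^1$, $\alpha^3$ and $\alpha^2$, in this order, to level $\phi(u)$. Then move the selector token, and apply the reverse operation to the atoms of the old mode.

So from $I_v$ we can set $z=\mu(v)$, switch to $B_\mu$, set $x=\mu(v)$, switch to $C$, set $y=\mu(v)$, and switch to $A$. This reaches $I_{\mu(v)}$.

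For the converse, define the \emph{value} of a $k$-independent set to be $y$ in the modes $A$ and $B_\mu$, and $z$ in the mode $C$. A jump changes at most one variable, and the $f_i$ are injective. So a variable that occurs in the selected mode cannot change, and the value can change only when the selector token moves. At that moment both modes are satisfied. The value is then preserved, except in a switch between $B_\mu$ and $C$, where it changes between $y$ and $\mu(y)$. Hence the value stays in one component of the graph of moves. \qed
\end{proof}

The hardness in this reduction comes from the length of the transformations, and not from the difficulty of finding a $k$-independent set. It therefore leaves the following open.

\begin{question}
Is \textsc{Independent Set} FPT on graphs of VC-dimension at most $2$?
\end{question}

\end{document}
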